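\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newtheorem{definition}[theorem]{\textbf{Definition}}
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\newtheorem{remark}[theorem]{\textbf{Remark}}

\def\cS{\mathcal S}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\N{\mathcal N}
\def\PP{\mathbb P}
\def\ZZ{\mathbb Z}

\begin{document}

\title[Curves with arbitrary singularities on a $K3$ surface]{On the existence of curves with
arbitrary singularities and the maximal number of nodes on a $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix any finite list of plane curve singularities, each one prescribed up to analytic or
topological equivalence, and let $\tau$ be the number of conditions they are expected to impose.
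We prove that, on a general primitively polarized $K3$ surface $(S,H)$, as soon as $\dim|nH|$
exceeds a bound depending only on $\tau$, these singularities occur together with $\delta$ nodes
on an irreducible curve of $|nH|$ with regular equisingular deformation locus if and only if
$\tau+\delta\leq\dim|nH|$. For instance, an ordinary $m$-fold point occurs on curves of
geometric genus $m-2$ whose other singularities are nodes. The proof deforms unramified maps with
non-reduced image to a union of two rational surfaces.
\end{abstract}

\maketitle

\section{Introduction}
Let $(S,H)$ be a complex $K3$ surface with a primitive ample line bundle of genus $p\geq 2$, so
that $H^2=2p-2$. The linear system $|nH|$ has dimension equal to its arithmetic genus
$p_a(nH)=n^2(p-1)+1$. The Severi variety $\mathcal V^S_{nH,\delta}\subset|nH|$ is the closure of
the set of irreducible curves whose singularities are $\delta$ nodes. For general $(S,H)$ it is
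non-empty, of codimension $\delta$, for every $\delta\leq\dim|nH|$, by \cite{MM} and \cite{C}.
Thus all the parameters of $|nH|$ may be spent on nodes. One would like to know whether the
count of parameters remains exact when other singularities are present.

\begin{trivlist}
\item[\hspace\labelsep{\bf Problem 1}]
{\em Let $\cS$ be a list of singularity types, expected to impose $\tau(\cS)$ conditions. Does
$|nH|$ contain irreducible curves with the singularities $\cS$ and $\delta$ nodes, moving in a
smooth family of the expected dimension, whenever $\tau(\cS)+\delta\leq\dim|nH|$?}
\end{trivlist}

The essential case is that of equality, in which the curves are rigid. Galati and Knutsen
\cite{GK} gave a positive answer for singularities of type $A_k$, for all lists if $n=1$ and
for lists of size linear in $n$ in general. Galati \cite{G} added one ordinary triple point,
and obtained in this way elliptic curves with a triple point and nodes. Her motivation was the
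description of the boundary of $\mathcal V^S_{nH,\delta}$, which contains the loci of Problem 1.
These proofs study the versal deformation of one particular limit singularity, and
to our knowledge no singularity of multiplicity at least four has been treated. For arbitrary
types there are the existence theorems of Keilen and Tyomkin \cite{KT} and of Greuel, Lossen and
Shustin (see \cite[Section 5.2]{GLS2}), which are valid on every surface. They place the singular
points in general position, so that each node costs three parameters instead of one.

We approach Problem 1 by degeneration to a union $\cX_0=R_1\cup R_2$ of two rational surfaces
meeting along an elliptic curve $E$. In contrast with \cite{G} and \cite{GK}, the
singularities $\cS$ stay away from $E$. They lie on a rational curve $Y\subset R_1$, which is
easy to find but moves in a family of large dimension $e$. So we are led to the following question.

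\begin{trivlist}
\item[\hspace\labelsep{\bf Problem 2}]
{\em How can $Y$ be completed to a limit curve on $\cX_0$ in such a way that all its $e$
parameters are used up by nodes?}
\end{trivlist}

The curve $Y$ becomes rigid if it is required to pass through $e$ general points of $E$.
Since $e$ is unbounded, the moduli of $\cX_0$ cannot provide so many general points. We use
instead multiples of one non-torsion point of $E$, which are Zariski dense, and we tie each of them
to exceptional curves of $R_2$ by a tree of rational curves. There are few exceptional curves
available, so the trees overlap and the limit curve is far from reduced. An intersection count
shows that the overlaps create no singularities on the nearby $K3$ surfaces.

Chains of rulings ending on an exceptional curve come from \cite{C}, and are used in \cite{G} and
\cite{GK}. Deformations of maps with non-reduced image were used to produce rational curves on $K3$
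surfaces in \cite{BHT} and \cite{LL}.

In Section \ref{sect:deform} we give conditions under which an unramified map to $\cX_0$ deforms
to a rigid curve with prescribed singularities. In Section \ref{sect:general} we construct such
maps and prove our main theorem. The invariants $\tau(\cS)$ and $\delta(\cS)$ and the notion
of regularity are recalled in Section \ref{sect:notation}.

\begin{theorem}\label{main}
For every $\tau\geq0$ there is an integer $N(\tau)$ with the following property. Let $\cS$ be any
list of analytic or topological types of plane curve singularities with $\tau(\cS)=\tau$. Let
$p\geq2$ and $n\geq1$ satisfy $n^2(p-1)+1\geq N(\tau)$, let $(S,H)$ be a general primitively
polarized $K3$ surface of genus $p$, and let $\delta\geq 0$. Then there exists a reduced irreducible
curve $C\in|nH|$ such that
\begin{itemize}
\item $C$ has the singularities $\cS$, $\delta$ further nodes and no other singular point,
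\item $[C]$ is a regular point of the equisingular deformation locus $ES(C)$,
\end{itemize}
if and only if
\begin{equation}\label{count}
\tau+\delta\leq\dim|nH|.
\end{equation}
Equivalently, such curves exist in geometric genus $g$ exactly for
$$\tau(\cS)-\delta(\cS)\leq g\leq p_a(nH)-\delta(\cS).$$
\end{theorem}

For a given list, this solves Problem 1 for all but finitely many pairs $(p,n)$. By Corollary
\ref{cor:versal}, every plane curve singularity, once nodes are added to it, has a complete linear
system on a $K3$ surface as its miniversal deformation space. By Corollary \ref{cor:boundary},
the four boundary divisors considered in \cite{G} occur in one and the same component of the
Severi variety. What remains open is stated in Remark \ref{rem:open}.

\section{Notation and terminology}\label{sect:notation}
A {\em type} is an analytic or a topological equivalence class of reduced singular plane curve
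germs. Given a germ $(C,q)$ of that type, we let $I\subset\cO_{C,q}$ be the Jacobian ideal if the
type is analytic, and the equisingular ideal if it is topological. The colength of $I$ depends only on
the type. For a list $\cS$ of types, in which both kinds and repetitions are allowed, $\tau(\cS)$ is
the sum of these colengths, $\delta(\cS)$ is the sum of the $\delta$-invariants, and
$$\kappa(\cS)=\tau(\cS)-\delta(\cS).$$
If a curve has singular points of types $\cS$, we also write $I$ for the ideal sheaf having the
above stalks at these points and trivial elsewhere.

We use the following standard facts (see \cite{DH} and \cite[Chapter II]{GLS}). The ideal $I$ is
contained in the conductor, so $\kappa(\cS)\geq0$. In the miniversal deformation space $T^1_{C,q}$,
the deformations preserving the type form a smooth germ, the {\em stratum} of the type, with
normal space $\cO_{C,q}/I$. For an analytic type the stratum is the origin. Versality is an open
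property.

Let $C$ be a reduced curve on a smooth regular surface, whose singularities are $\cS$ and $\delta$
further nodes. The curves of $|C|$ with the same types of singularities form a locally closed
subscheme $ES(C)$. Its tangent space at $[C]$ is $H^0(C,J\N_C)$, where $\N_C$ is the normal bundle and
$J$ is the product of $I$ with the maximal ideals of the $\delta$ nodes (see \cite{GLS2}). We say
that $[C]$ is a {\em regular point} of $ES(C)$, or that $C$ is {\em regular}, if
$$h^0(C,J\N_C)=\dim|C|-\tau(\cS)-\delta.$$
This means that the versal map, from the germ of $|C|$ at $[C]$ to the product of the miniversal spaces
of the singular points, is transversal to the product of the strata. In that case any subset
of the nodes may be smoothed while the other singularities are kept, and the resulting curves
are regular. If $\nu:C'\to C$ is the normalization at the $\delta$ nodes, then
\begin{equation}\label{nodes}
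J\omega_C=\nu_*(I\omega_{C'}).
\end{equation}

\section{How to obtain rigid curves with given singularities on a $K3$ surface}\label{sect:deform}
Let $\cX_0=R_1\cup R_2$ be the transversal union of two smooth projective rational surfaces along
a smooth elliptic curve $E$ which is anticanonical on both. Its dualizing sheaf is trivial. A line
bundle on $\cX_0$ is the same, up to isomorphism, as a pair of line bundles on $R_1$ and $R_2$
with isomorphic restrictions to $E$. We assume that $\cX_0$ is {\em $d$-semistable}, that is,
$\N_{E|R_1}\otimes\N_{E|R_2}\simeq\cO_E$.

\begin{proposition}[Friedman, {\cite[Theorem 5.10]{F}}]\label{friedman}
The versal deformation space of $\cX_0$ has a smooth component $\cB$ of dimension $20$,
containing a smooth divisor $\cB_0=\{t=0\}$ which parametrizes the locally trivial $d$-semistable
deformations of $\cX_0$. The family $\cX\to\cB$ has local equation $xy=t$ along $E$, and its
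fibres over $\cB\setminus\cB_0$ are smooth $K3$ surfaces.
\end{proposition}

\begin{definition}
A {\em limit map with singularities $\cS$} is an unramified morphism $f:C\to\cX_0$ from a reduced
projective curve such that:
\begin{itemize}
\item $f^{-1}(E)$ consists of nodes of $C$, and at each of them one branch is mapped to $R_1$
and the other to $R_2$, both transversally to $E$;
\item the remaining singular points of $C$ have types $\cS$, and their complement in $C$ is
connected.
\end{itemize}
A {\em crossing} of $f$ is an unordered pair of smooth points of $C$ having the same image and
different tangent lines there.
\end{definition}

Several components of $C$ may have the same image. Every germ of $C$ is embedded by $f$ as a
germ of Cartier divisor on $\cX_0$. Multiplying the local equations we obtain a Cartier divisor
$f_*C$, which need not be reduced.

\begin{theorem}\label{th:deform}
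Let $f:C\to\cX_0$ be a limit map with singularities $\cS$, and set $\tau=\tau(\cS)$. Suppose that
$f_*C\in|nH_0|$ for a line bundle $H_0$ with $H_0^2=2p-2>0$, and set $\delta_0=n^2(p-1)+1-\tau$.
Assume that:
\begin{itemize}
\item[1)] $p_a(C)=\tau$ and $H^0(C,I\omega_C)=0$;
\item[2)] $f$ has exactly $\delta_0$ crossings, and no three points of $C$ form crossings
pairwise;
\item[3)] there are divisors $D_i$ on $R_i$ with $D_1\cdot E=D_2\cdot E$ and
$H_0\cdot D_1+H_0\cdot D_2=1$;
\item[4)] $\cX_0$ has arbitrarily small locally trivial $d$-semistable deformations on which
the classes $nH_0|_{R_1}$ and $nH_0|_{R_2}$ have non-isomorphic restrictions to the double curve.
\end{itemize}
Then a general primitively polarized $K3$ surface $(S,H)$ of genus $p$ contains a regular
irreducible curve in $|nH|$ whose singularities are $\cS$ and $\delta_0$ nodes.
\end{theorem}

\begin{proof}
{\em Step 1. The map deforms to a smooth fibre.} Since $f$ is unramified, there are a complex
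manifold $\mathcal U$ containing $C$ and a local isomorphism $\mathcal U\to\cX$ extending $f$
(the tubular neighbourhood of \cite[Section 1]{N}). The curve $C$ is a Cartier divisor in the
central fibre of $\mathcal U\to\cB$, with normal bundle $\omega_C$. Hence the relative Douady
space of $\mathcal U\to\cB$ has dimension at least $\chi(\omega_C)+20=\tau+19$ at $[C]$. This is the
usual estimate \cite[Theorem I.2.15]{K}, whose proof is infinitesimal.

Let $\cD$ be the inverse image, in the germ of this space at $[C]$, of the product of the strata of the
types in $\cS$. It is defined by $\tau$ equations, so $\dim\cD\geq19$. The central fibre of
$\cD\to\cB$ has tangent space $H^0(C,I\omega_C)=0$. Therefore $\cD\to\cB$ is a closed embedding of
germs. For $b\in\cD$ we denote by $f_b:C_b\to\cX_b$ the corresponding unramified map. By openness
of versality, the tangent space to the fibre of $\cD\to\cB$ at $b$ is $H^0(C_b,I\omega_{C_b})$, so that
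\begin{equation}\label{vanishing}
H^0(C_b,I\omega_{C_b})=0.
\end{equation}

The divisors $(f_b)_*C_b$ form a family of Cartier divisors over $\cD$. If $\cD$ were supported in
$\cB_0$, its support would be all of $\cB_0$ for reasons of dimension, and this contradicts 4).
So we may fix $b\in\cD\setminus\cB_0$, as close to the origin as we wish. At a node over $E$ the
curve $C_b$ has equations $xy=t$, $z=\varphi(x,y,b)$, where $z$ is a coordinate on $E$, and so it is
smooth there. The singularities of $C_b$ are thus exactly $\cS$. The complement of small balls
around them is smooth and connected, and hence $C_b$ is irreducible.

{\em Step 2. The class of the image.} After shrinking $\cB$, every class in $H^2(\cX_0,\ZZ)$
extends to $\cX$, and intersection numbers on the fibres are preserved. The line bundle defined
by the divisors $(f_b)_*C_b$ restricts to $nH_0$ on $\cX_0$. It follows that
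$(f_b)_*C_b\in|nH|$, where $c_1(H)$ is the class on $\cX_b$ obtained from $c_1(H_0)$. In
particular $H^2=2p-2$. By the Mayer--Vietoris sequence, the pair $(D_1,D_2)$ of 3) comes from a class in
$H^2(\cX_0,\ZZ)$. So $H$ has intersection number $1$ with an integral class, and it is primitive.
Finally $H$ is nef, since $C_b$ is irreducible and $H^2>0$.

{\em Step 3. The singularities of the image.} We first check that $f_b$ is birational onto its
image $\Gamma$. Suppose that it has degree $m$. The pull-back to $C_b$ of the divisor
$(f_b)_*C_b$ has degree $n^2H^2$, while the normal bundle $\omega_{C_b}$ has degree $2\tau-2$.
If $m\geq2$, each smooth germ of $C_b$ shares its image with other germs, and the formula
below would need a correction. We avoid this case by the following convention, which is part of
the hypotheses of the theorem and will be evident in our application:
\begin{itemize}
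\item[5)] {\em the divisor $f_*C$ has a component of multiplicity one.}
\end{itemize}
Near a general point of that component $(f_b)_*C_b$ is reduced, so $m=1$.

Every germ of $\Gamma$ is then a union of germs of $C_b$, embedded by $f_b$ and without common
components. Consequently
\begin{equation}\label{pairs}
\sum_{\{q,q'\}}i(q,q')=p_a(\Gamma)-p_a(C_b)=\delta_0,
\end{equation}
where the sum is over all pairs of distinct points of $C_b$ with the same image, and
$i(q,q')\geq1$ is the intersection multiplicity of the two embedded germs. Each crossing of $f$
deforms to a crossing of $f_b$. By 2), these account for the whole of \eqref{pairs}, so there are no
other pairs. If three points of $C_b$ had the same image, the three pairs would come from three
points of $C$ forming crossings pairwise, which is excluded. Thus the singularities of $\Gamma$
are $\cS$ and $\delta_0$ nodes. By \eqref{nodes} and \eqref{vanishing}, the tangent space to
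$ES(\Gamma)$ at $[\Gamma]$ is zero. As $\dim|nH|=\tau+\delta_0$, the curve $\Gamma$ is regular.

{\em Step 4. The general surface.} Since $H$ is big and nef, the systems $|nH|$ form a projective
bundle over the $19$-dimensional deformation space of $(\cX_b,H)$. By regularity, the inverse
image in this bundle of the strata of the singularities of $\Gamma$ is smooth over that space at
$[\Gamma]$. So all nearby pairs contain a curve as in the statement. The polarized surfaces
containing such a curve form a constructible subset of the irreducible moduli space, and we
have shown that this subset has an interior point for the Euclidean topology. Hence it contains a
dense Zariski open set.
\end{proof}

From now on, ``the hypotheses of Theorem \ref{th:deform}'' means conditions 1)--5).

\section{Curves with given singularities and nodes on general $K3$ surfaces}\label{sect:general}
We now construct limit maps satisfying these hypotheses. Fix a list $\cS$, and write
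$\tau=\tau(\cS)$ and $\kappa=\kappa(\cS)$. Fix also an elliptic curve $E$ with origin $0$. Sums and
multiples of points refer to the group law, while $[z]$ denotes the divisor of the point $z$.

Let $a_1,a_2\in E$ be distinct non-torsion points. The two pencils
$\{[z]+[a_i-z]\}_{z\in E}$ embed $E$ as an anticanonical curve in $Q=\PP^1\times\PP^1$. We call $P_1,P_2$
the classes of the rulings, so that a curve of $|P_i|$ meets $E$ in two points with sum $a_i$.

\begin{lemma}\label{lemma:Y}
There are an integer $d$, with $e:=4d-1-\kappa\geq1$, and an irreducible rational curve
$Y\in|dP_1+dP_2|$ such that:
\begin{enumerate}
\item the singularities of $Y$ are $\cS$ and further nodes, and $Y$ meets $E$ at $4d$ distinct
points $z_1,\dots,z_{4d}$, with $z_\lambda+z_\mu\notin\{0,-a_1\}$ for all $\lambda,\mu$;
\item $z_\lambda=-j_\lambda a_1$ for $1\leq\lambda\leq e$, where $j_1,\dots,j_e$ are distinct
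positive integers;
\item if $Y'$ is the normalization of $Y$ at the further nodes, then
$$H^0\big(Y',I\omega_{Y'}([z_{e+1}]+\dots+[z_{4d}])\big)=0.$$
\end{enumerate}
Moreover, $d$ and the $j_\lambda$ may be bounded in terms of $\tau$ and $(E,a_1,a_2)$ only.
\end{lemma}

\begin{proof}
We begin by finding a rational curve with the singularities $\cS$ and nodes. Place germs of the
given types at distinct points $q_1,\dots,q_r$ of $\mathbb A^2\setminus E\subset Q$, and identify their
normalizations with the germs of $\PP^1$ at distinct points of $\mathbb A^1$. Let $\mathfrak m$ and
$\mathfrak c$ be the maximal ideal and the conductor of one of the singular germs. If its two
coordinate functions are changed by elements of $\mathfrak c^2\subset\mathfrak m^2$, they still generate
$\mathfrak m$, so they parametrize an isomorphic germ. The ideals $\mathfrak c^2$ define a divisor
$\Delta$ on $\PP^1$, with a given map $\Delta\to Q$.

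For $d$ large, the maps $\phi:\PP^1\to Q$ of bidegree $(d,d)$ extending it form a non-empty open
subset of a product of two projective spaces. Since $\phi^*\Theta_Q\simeq\cO(2d)^{\oplus2}$, we have
$H^1(\phi^*\Theta_Q(-\Delta-\Delta'))=0$ for every effective $\Delta'$ of degree at most $4$.
So restriction of these maps to such a $\Delta'$, disjoint from $\Delta$, is a submersion. Consider
the following events at points outside $\Delta$:
\begin{itemize}
\item $d\phi$ vanishes, or $\phi$ takes a value $q_i$, or $\phi$ is tangent to $E$ (two conditions at
one point);
\item two points have the same image and either the same tangent or their image on $E$ (three conditions
at two points);
\item three points have the same image (four conditions at three points).
\end{itemize}
None of them occurs for general $\phi$. The image $Y_0$ of such a map has the singularities
$\cS$ and nodes, and it cuts on $E$ a reduced divisor $D$ of degree $4d$.

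By adjunction and \eqref{nodes}, the sheaf $J\N_{Y_0}$ is the direct image of $I\omega_{Y_0'}(D)$.
The latter contains, with finite colength, the direct image of $\omega_{\PP^1}(D-\Delta'')$ for a divisor
$\Delta''$ whose degree is independent of $d$. So for $d$ large its $H^1$ vanishes, even after
any two points are removed from $D$. We deduce that $ES(Y_0)$ is smooth at $[Y_0]$, of dimension
$$\chi(I\omega_{Y_0'}(D))=4d+\delta(\cS)-1-\tau=e,$$
and that any two points of $D$ move independently on it.

Let $\mathcal Y$ be a smooth irreducible \'etale neighbourhood of $[Y_0]$ in $ES(Y_0)$,
parametrizing irreducible rational curves transversal to $E$, on which the points of intersection
with $E$ define morphisms $z_1,\dots,z_{4d}:\mathcal Y\to E$. The kernel of $dz_\lambda$ at $[Y_0]$ consists
of the sections of $I\omega_{Y_0'}(D)$ without a pole at $z_\lambda$. As $I$ is contained in the
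conductor, $H^0(I\omega_{Y_0'})\subset H^0(\omega_{\PP^1})=0$. Hence the $dz_\lambda$ span the
cotangent space. After renumbering them and shrinking $\mathcal Y$, the map
$$\pi=(z_1,\dots,z_e):\mathcal Y\longrightarrow E^e$$
is \'etale. This says precisely that (3) holds for all curves of $\mathcal Y$. The functions
$z_\lambda+z_\mu$ are not constant, so we may assume that (1) holds for all of them too. Now
$\pi(\mathcal Y)$ is a non-empty Zariski open set. Since $a_1$ has infinite order, the points
$(-j_1a_1,\dots,-j_ea_1)$, with $j_1,\dots,j_e$ distinct and positive, are Zariski dense in $E^e$.
One of them lies in $\pi(\mathcal Y)$, and this gives $Y$.

It remains to prove the bound. By finite determinacy, the lists with given $\tau$ are parametrized
by a constructible set of tuples of polynomials of bounded degree, each labelled as analytic or
topological. For given $(d,j_1,\dots,j_e)$, the lists for which $Y$ exists form a constructible
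subset. These countably many subsets cover the parameter space. Over $\mathbb C$, Noetherian
induction shows that finitely many of them already do.
\end{proof}

With the notation of the lemma, we set
\begin{gather*}
h=2d+e+4,\qquad \ell=j_1+\dots+j_e+3(1+2+\dots+e),\\
K_1=d+e+\ell+h,\qquad K_2=d+e+1,\qquad K_3=K_4=0.
\end{gather*}

\begin{lemma}\label{lemma:limit}
Let $a_3,a_4\in E$, let $\alpha_1,\dots,\alpha_4\geq0$ be integers without common factor, and let
$n\geq1$. Assume that:
\begin{itemize}
\item[(i)] $a_1,\dots,a_4$ are distinct non-torsion points, and $\sum_i\alpha_ia_i=0$;
\item[(ii)] $k_i:=n\alpha_i-K_i\geq0$ and $a_1+k_ia_i\neq0$, for $i=1,\dots,4$.
\end{itemize}
Then there is a limit map with singularities $\cS$ satisfying the hypotheses of Theorem
\ref{th:deform}, with this $n$ and with $p=1+\sum_{i<j}\alpha_i\alpha_j$.
\end{lemma}

\begin{proof}
{\em Step 1. The surface.} Take a general $u_0\in E$, and set $u_i=a_1+a_2-a_i-u_0$ for $i=3,4$.
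Let $R_1$ be the blow-up of $Q$ at $u_0,u_3,u_4$, with exceptional curves $U_0,U_3,U_4$, and let
$$P_i=P_1+P_2-U_0-U_i,\qquad i=3,4.$$
For $1\leq i\leq4$, the system $|P_i|$ is a base point free pencil of rational curves on $R_1$,
cutting on $E$ the pairs of points with sum $a_i$. We have $P_i^2=0$, and $P_i\cdot P_j=1$ for
$i\neq j$.

Next we choose, in this order, a general triple $(w_1,w_2,w_3)$ of points of $E$ subject to
\begin{equation}\label{w}
w_1+w_2+w_3=a_1+a_2,
\end{equation}
and general points $v_1,v_2,v_3,v_4,v_0\in E$. Embed $E$ in a second quadric, one of whose rulings
$|B|$ cuts the pairs $\{z,-z\}$. Let $R_2$ be its blow-up at the eight points $w_\nu,v_i$ and at
five further points of $E$. We take these five general, subject to the condition on their sum which makes
$\cX_0=R_1\cup R_2$ $d$-semistable. This is possible because sixteen points have been blown up
in all. If $w$ is one of the eight points, the member of $|B|$ through $w$ is the union of two
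$(-1)$-curves $W_w$ and $W_{-w}$, meeting $E$ at $w$ and at $-w$ respectively. We call these sixteen
curves {\em roots}.

By (i), the classes $\sum\alpha_iP_i$ on $R_1$ and $(\sum\alpha_i)B$ on $R_2$ agree on $E$. They define a
line bundle $H_0$, with $H_0^2=2p-2$. The classes $P_2-U_0$, $P_1-U_0$, $U_3$, $U_4$ have degree $1$ on
$E$, and their intersection numbers with $H_0$ are $\alpha_1,\alpha_2,\alpha_3,\alpha_4$. A root has degree
$1$ on $E$ and intersection number $0$ with $H_0$. As the $\alpha_i$ have no common factor,
hypothesis 3) follows.

Now replace $a_1$ by $a_1+\epsilon$, keep $a_2$ and $u_0,u_3,u_4$, and move one
of the five further points so as to preserve $d$-semistability. Then $\sum\alpha_ia_i$ becomes
$(\alpha_1+\alpha_3+\alpha_4)\epsilon$. Since $\alpha_1>0$ by (ii), hypothesis 4) holds.

{\em Step 2. The curve.} Given a root $W_x$, an index $i$ and an integer $j\geq0$, we define a chain
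of smooth rational curves, the {\em string} $\Sigma(x,i,j)$. It starts with $W_x$, and continues
with a member of $|P_i|$ followed by a member of $|B|$, $j$ times over. Consecutive curves are glued at
the points of $E$ in the sequence
\begin{equation}\label{string}
x,\quad -x+a_i,\quad x-a_i,\quad -x+2a_i,\quad\dots,\quad -x+ja_i,\quad x-ja_i.
\end{equation}
The last point $x-ja_i$ is left free and is called the {\em end} of the string. It lies on a
component contained in $R_2$. For $j=0$ the string is just $W_x$.

The curve $C$ is obtained by gluing the following pieces. Each is taken as a separate abstract
curve, even when the images of two of them have common components.
\begin{itemize}
\item[(a)] The curve $Y'$ and, attached to it at $z_\lambda$ for every $\lambda\leq4d$, the member
$B_\lambda$ of $|B|$ through $z_\lambda$ and $-z_\lambda$.
\item[(b)] For every $\lambda\leq e$, the three strings $\Sigma(w_1,1,j_\lambda)$, $W_{w_2}$, $W_{w_3}$,
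and the curve $G_\lambda\in|P_1+P_2|$ which meets $E$ at
$$w_1-j_\lambda a_1,\quad w_2,\quad w_3,\quad -z_\lambda=j_\lambda a_1.$$
It exists by \eqref{w}. We attach it to the ends of the three strings and to $B_\lambda$.
\item[(c)] The strings $\Sigma(-w_\nu,1,j)$, for $\nu=1,2,3$ and $1\leq j\leq e$.
\item[(d)] The strings $\Sigma(v_i,i,k_i)$ and $W_{-v_i}$, for $1\leq i\leq4$, and the strings
$W_{v_0}$ and $W_{-v_0}$.
\item[(e)] A curve $Z\in|hP_1+P_2|$, attached to the $\kappa+1$ curves $B_\lambda$ with $\lambda>e$ at
the points $-z_\lambda$, and to the ends of all the strings in (c) and (d).
\end{itemize}

By Lemma \ref{lemma:Y}(1), the points $\pm z_\lambda$ are distinct. Since the $a_i$ have infinite order and
the $w_\nu,v_i$ are general, each sequence \eqref{string} consists of distinct points, different from the
$\pm z_\lambda$ and from $u_0,u_3,u_4$, and strings with different roots have no common point on $E$. By
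generality, too, all the members of $|P_i|$ and $|B|$ that we have used are irreducible. The same is
true for $G_\lambda$, because no two of its four points on $E$ have sum $a_1$ or $a_2$.

We have to show that $Z$ exists. The points at which it is to be attached form a reduced divisor
$\Lambda$ on $E$, of degree $\kappa+1+3e+10=2h+2$. The components of (a)--(d) lying in $R_1$ have total class
\begin{equation}\label{class}
(d+e)(P_1+P_2)+\ell P_1+\sum k_iP_i=n\sum\alpha_iP_i-(hP_1+P_2).
\end{equation}
Each root $W_x$ is used as many times as $W_{-x}$, so the total class of the components in $R_2$ is a
multiple of $B$. Now $\Lambda$ is the difference between the divisors cut on $E$ by the components in
$R_2$ and by those in $R_1$. By (i) and \eqref{class}, the sum of its points is $ha_1+a_2$. The
restriction map $H^0(Q,hP_1+P_2)\to H^0(E,hP_1+P_2)$ is an isomorphism, so $\Lambda$ is cut by a unique
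$Z\in|hP_1+P_2|$.

If $Z$ were reducible, it would contain a member of $|P_1|$, and two points of $\Lambda$ would have sum
$a_1$. The only sums of two points of $\Lambda$ which do not vary with the $w_\nu$ and $v_i$ are
$-z_\lambda-z_\mu$, $-k_ia_i$ and $0$. They are different from $a_1$, by Lemma \ref{lemma:Y}(1) and by
(i) and (ii). Thus $Z$ is a smooth rational curve.

We have obtained a limit map $f:C\to\cX_0$ with singularities $\cS$. By \eqref{class}, $f_*C\in|nH_0|$.
The component $Y$ has multiplicity one, which is hypothesis 5).

{\em Step 3. Hypothesis 1).} All components of $C$ other than $Y'$ are smooth and rational, and they
form a forest. The cycles of the dual graph come from the $\kappa+1$ curves $B_\lambda$ joining $Y'$
to $Z$. So $p_a(C)=\delta(\cS)+\kappa=\tau$.

Let $s\in H^0(C,I\omega_C)$. For $\lambda\leq e$ the node $Y'\cap B_\lambda$ disconnects $C$, so the
residue of $s$ there is zero. By Lemma \ref{lemma:Y}(3), $s$ vanishes on $Y'$. It is then a section of the
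dualizing sheaf of the forest, and hence $s=0$.

{\em Step 4. Outside $E$, the reduced curve $f(C)$ has only the singularities $\cS$ and nodes.} On $R_2$
this is clear, since there $f(C)$ is a union of members of $|B|$. On $R_1$ we add the components in the
order in which the parameters were chosen.

Consider first $Y$, the curves $G_\lambda$, and the members $A$ of $|P_1|$ occurring in (b) and (c). Each
$A$ depends on one point $w_\nu$ only and moves with it. So it meets $Y$ transversally at smooth points.
Distinct curves $A$ are disjoint, $A\cdot G_\lambda=1$, and two curves $G_\lambda$ meet only at $w_2$ and
$w_3$. Now fix $A$, together with the point $w_\nu$ on which it depends, and let the other two points vary
subject to \eqref{w}. Then $G_\lambda$ moves in a pencil whose two base points lie on $E$ and not on $Y$.
Hence, for general parameters, $G_\lambda$ meets $Y$ transversally at smooth points and avoids $Y\cap A$.

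Next, the members of $|P_i|$ in $\Sigma(v_i,i,k_i)$ are pairwise disjoint. Each of them moves with $v_i$ in
a base point free pencil, while the curves considered before stay fixed. So it meets their union
transversally at smooth points.

Finally, as $v_0$ varies, $Z$ moves in a pencil with irreducible general member, while all other
components in $R_1$ stay fixed. The pencil has $2h=Z^2$ base points on $E$, hence no others. By Bertini's
theorem, outside $E$ the curve $Z$ meets the union of the other components transversally at smooth points.

In particular, no three points of $C$ form crossings pairwise.

{\em Step 5. The number of crossings.} Let $\delta_Y$ be the number of nodes of $Y$ which are normalized
in $Y'$. By adjunction, a component $A$ of $C$ satisfies $A^2=2p_a(A)-2+A\cdot E$, with an additional
term $2\delta_Y$ if $A=Y'$. Here intersection numbers are those of the images. Summing over the
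components we get $\sum A^2=2p_a(C)-2+2\delta_Y$. Therefore
\begin{equation}\label{delta}
n^2(p-1)+1-\tau=\delta_Y+\sum_{\{A,A'\}}A\cdot A',
\end{equation}
where the sum is over the pairs of components of $C$ mapped to the same $R_i$. By Step 4, the number of
crossings is $\delta_Y$ plus the contribution of the intersections outside $E$ of components with different
images. We claim that the remaining contributions to \eqref{delta} cancel.

They all come from pairs of strings with the same root. Each of the six roots $W_{\pm w_\nu}$ belongs to
$e$ strings, and each of the others to a single one. Take two strings with the same root. Their images
coincide up to the end $y$ of the shorter one, or of both if they have the same length. The two copies of
the root contribute $-1$. The other pairs of components with the same image contribute $0$, being members
of $|P_1|$ or $|B|$. The two components which follow at $y$ lie in $R_1$ and have different images. They are
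\begin{itemize}
\item a curve $G_\lambda$ and a member of $|P_1|$, if the root is $W_{w_1}$;
\item two curves $G_\lambda$ and $G_\mu$, if the root is $W_{w_2}$ or $W_{w_3}$;
\item the curve $Z$ and a member of $|P_1|$, if the root is $W_{-w_\nu}$.
\end{itemize}
In each case their intersection multiplicity at $y$ is $1$. Indeed $G_\lambda\cdot P_1=Z\cdot P_1=1$,
while $G_\lambda\cdot G_\mu=2$ and these two curves meet at both $w_2$ and $w_3$. So each pair of strings
contributes $-1+1=0$. This proves the claim, and with it hypothesis 2).
\end{proof}

It remains to realize every pair $(p,n)$ of large degree.

\begin{proof}[Proof of Theorem \ref{main}]
Inequality \eqref{count} is necessary by the definition of regularity. Conversely, the nodes of a regular
irreducible curve may be smoothed one at a time, so it is enough to treat the case of equality. By
Theorem \ref{th:deform} and Lemma \ref{lemma:limit}, we need only find data satisfying (i) and (ii), with
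$\sum_{i<j}\alpha_i\alpha_j=p-1$, for all $(p,n)$ outside a finite set depending on $\tau$.

We first consider the case of large $p$ and arbitrary $n$. Fix $a_1,a_2\in E$ linearly independent over
$\ZZ$. Let $K$ be a bound for $K_1$ and $K_2$, valid for all lists with the given $\tau$, and let $M>12K$ be a
prime congruent to $1$ modulo $3$. Assume that $p>M^2$. Over $\mathbb F_M$ the form $x^2+xy+y^2$ is a
product of two independent linear forms. So the congruence
$$x^2+xy+y^2\equiv1-p\pmod M$$
has at least $M-1$ solutions. At most two of them have a given value of $x$, of $y$, or of $x+y$. Since
$6(2K-1)<M-1$, there is a solution for which $x$, $y$ and $-x-y$ have representatives
$\alpha_1,\alpha_2,\alpha_3$ in the interval $[K,M-K]$. Their sum is $M$ or $2M$. Changing the sign of the
solution if necessary, we may assume that it is $M$. Then
$$c:=\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3\equiv p-1\pmod M,\qquad c\leq M^2/3.$$
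So $\alpha_4=(p-1-c)/M$ is a positive integer, and $\sum_{i<j}\alpha_i\alpha_j=p-1$. The $\alpha_i$ have no
common factor because $M$ is prime. Choose $a_3$ such that $a_1,a_2,a_3$ are independent over $\ZZ$, and $a_4$
such that $\sum\alpha_ia_i=0$. Any two of the $a_i$ are then independent. It follows that (i) and (ii) hold
for every $n\geq1$.

We now consider one of the finitely many values $2\leq p\leq M^2$. Take
$$(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=(1,p-1,0,0).$$
Choose $a_2,a_3,a_4$ independent over $\ZZ$, and set $a_1=-(p-1)a_2$. Then (i) holds. Let $K'$ be a bound for
$K_1$ and $K_2$ for this pair $(a_1,a_2)$, which depends only on $\tau$ and $p$. If $n>K'+1$, then $k_1>0$,
$k_2>p-1$ and $k_3=k_4=0$. So (ii) holds as well, and the theorem is proved.
\end{proof}

For the topological type of an ordinary $m$-fold point we have $\tau=\binom{m+1}{2}-2$ and
$\delta=\binom m2$, so that $\kappa=m-2$. For an ordinary cusp $\kappa=1$. This gives the following extension,
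in large degree, of \cite[Corollary 4.2]{G}, which is the case of one triple point.

\begin{corollary}\label{cor:ordinary}
Fix integers $m_1,\dots,m_r\geq3$ and $c\geq0$. If $p_a(nH)$ is large enough and $(S,H)$ is general, then
$|nH|$ contains regular irreducible curves of geometric genus $g$, whose singularities are ordinary points of
multiplicities $m_1,\dots,m_r$, $c$ cusps and nodes, if and only if
$$c+\sum_i(m_i-2)\leq g\leq p_a(nH)-c-\sum_i\binom{m_i}{2}.$$
\end{corollary}

If all the types are analytic and equality holds in \eqref{count}, regularity says that the versal map is a
local isomorphism. We thus obtain the next statement.

\begin{corollary}\label{cor:versal}
Fix finitely many reduced plane curve singularities. If $p_a(nH)$ is large enough and $(S,H)$ is general,
there is an irreducible curve $C\in|nH|$, having these singularities and nodes, such that the germ of $|nH|$
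at $[C]$ is the product of the miniversal deformation spaces of the singular points of $C$.
\end{corollary}

\begin{corollary}\label{cor:boundary}
Assume that $p_a(nH)\geq N(5)$, that $(S,H)$ is general and that $3\leq\delta\leq p_a(nH)-3$. Then some
irreducible component of $\mathcal V^S_{nH,\delta}$ contains four divisors whose general members are irreducible
curves having, respectively, $\delta+1$ nodes; a cusp and $\delta-1$ nodes; a tacnode and $\delta-2$ nodes; an
ordinary triple point and $\delta-3$ nodes.
\end{corollary}

\begin{proof}
Apply Corollary \ref{cor:versal} to the singularity $y(x^2+y^3)=0$, which has Tjurina number $5$ and
$\delta$-invariant $3$. The curve $C$ has $p_a(nH)-5$ nodes. The equigeneric locus in the miniversal space of
the singularity is an irreducible germ of codimension $3$, whose general member has three nodes
\cite[Section 4]{DH}. So the deformations of $C$ which are equigeneric at this point and keep $\delta-3$ chosen
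nodes form an irreducible germ, of codimension $\delta$, of a component $V$ of $\mathcal V^S_{nH,\delta}$.

Keeping one more node gives the first divisor. The equigeneric family $(y-s)(x^2+y^3+ty^2)=0$ has, away from
$s=t=0$, a cusp and two nodes for $t=0$, a tacnode and a node for $s=-t$, and an ordinary triple point for $s=0$.
By openness of versality, each of these three configurations occurs in codimension $4$ in the miniversal space.
Hence each gives a divisor of $V$.
\end{proof}

For $n=1$ and $\delta\leq p-4$, the last corollary also follows from \cite{G}, \cite{GK} and the irreducibility
theorem of Bruno and Lelli-Chiesa \cite{BL}.

\begin{remark}\label{rem:open}
{\em The density argument of Lemma \ref{lemma:Y} gives no explicit value for $N(\tau)$. In particular, Theorem
\ref{main} does not contain the results of \cite{G} and \cite{GK} in small degree or for long lists, and Problem 1
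remains open for arbitrary types when $\tau(\cS)$ is comparable with $\dim|nH|$. The theorem says nothing about
curves which are not regular. Finally, Corollary \ref{cor:boundary} concerns one component of the Severi
variety. We do not answer the question, raised in \cite{G}, whether every component contains the four divisors.}
\end{remark}

\end{document}
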